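# A short proof of Munteanu's theorem on noncontractible loops of symplectic embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Munteanu proved that a certain loop of rotations is noncontractible in the space of symplectic embeddings between two convex toric domains. His proof uses punctured holomorphic curves in families of symplectic cobordisms. We give a short proof that uses only Gromov's holomorphic spheres in $S^2\times T^2$, Stokes' theorem and a winding number. It needs weaker hypotheses, and it also shows that the torus of rotations is a retract of the embedding space.

## 1. Introduction

Give $\mathbb C^2$ the form $\omega=d\lambda$, where $\lambda=\frac12\sum_j(x_j\,dy_j-y_j\,dx_j)$. Put
$$E(a,b)=\Big\{\frac{\pi|z_1|^2}{a}+\frac{\pi|z_2|^2}{b}\le1\Big\},\qquad Z(c)=\{\pi|z_1|^2\le c\}.$$
The torus $G=U(1)\times U(1)$ acts by $\tau z=(\tau_1z_1,\tau_2z_2)$. A nonincreasing concave function $f:[0,a]\to\mathbb R_{\ge0}$ defines the *convex toric domain*
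$$\{\pi|z_1|^2\le a,\ \ \pi|z_2|^2\le f(\pi|z_1|^2)\}.$$

Let $\operatorname{Emb}(X,Y)$ be the space of symplectic embeddings of $X$ into $Y$, with the $C^\infty$ topology. We only use the restrictions of embeddings to the interior of $X$, so boundaries need not be smooth.

Consider the following loop in $G$, which is contractible in $U(2)$:
$$\Phi_t=\begin{cases}(e^{4\pi it},\,1),&0\le t\le\frac12,\\ (1,\,e^{-4\pi it}),&\frac12\le t\le1.\end{cases}$$

**Theorem 1** (Munteanu [Mu, Theorem 1.8]). *Let $X_1\subset X_2$ be convex toric domains defined by $f_1:[0,a]\to\mathbb R_{\ge0}$ and $f_2:[0,c]\to\mathbb R_{\ge0}$. Assume that*
$$a<c<f_1(0)<f_2(0)\qquad\text{and}\qquad c_1^{\rm ECH}(X_2)<c_2^{\rm ECH}(X_1).$$
*Then the loop $\Phi_t|_{X_1}$ is noncontractible in $\operatorname{Emb}(X_1,X_2)$.*

### Previous work

The only earlier proof of Theorem 1 that I know is the original one. It studies holomorphic cylinders in a two-parameter family of completed cobordisms. It uses a perturbation of the Reeb dynamics, the classification of orbit sets of low ECH index, SFT compactness, asymptotic writhe bounds and parametric transversality.

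Chaidez and Munteanu [CMu] extended that method to ellipsoids of all dimensions. In dimension four they prove that $G\to\operatorname{Emb}(E(a,b),E(c,d))$ is injective on mod 2 homology if $a<c<b<d<2a$. They expect this to hold also over $\mathbb Z$, and for convex toric domains.

### What is new

We prove the following stronger statement without any of the machinery just listed.

**Theorem 2.** *Let $X,Y\subset\mathbb C^2$ be compact domains, with $X$ invariant under $G$. Assume that*
$$E(a,b)\subset X\subset Y\subset Z(c)\qquad\text{and}\qquad c<\min(2a,b).$$
*Then there is a continuous function $\rho:\operatorname{Emb}(X,Y)\to\mathbb C\setminus\{0\}$ such that*
$$\rho(\varphi\circ\tau)=\tau_1^{-1}\rho(\varphi)\qquad\text{for all }\varphi\in\operatorname{Emb}(X,Y),\ \tau\in G.\tag{1}$$

**Proof of Theorem 1 from Theorem 2.** Put $b=f_1(0)$, so that $c<b$. Concavity of $f_1$ gives $E(a,b)\subset X_1\subset X_2\subset Z(c)$.

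The ECH hypothesis serves only to give $c<2a$. ECH capacities are monotone under inclusion, and those of $E(p,q)$ are the numbers $mp+nq$, for integers $m,n\ge0$, listed in nondecreasing order starting from $c_0^{\rm ECH}=0$ [H]. We have $E(c,c)\subset X_2$. For every $a'>a$ we have $X_1\subset E(a',N)$ when $N$ is large. Hence
$$c\le c_1^{\rm ECH}(X_2)<c_2^{\rm ECH}(X_1)\le2a.$$

So Theorem 2 applies. By (1), the loop $\rho(\Phi_t|_{X_1})$ has winding number $-1$ about $0$. Therefore $\Phi_t|_{X_1}$ is noncontractible. ∎

The idea behind Theorem 2 is as follows. Place $Y$ in $S^2\times T^2$, where $S^2$ has area slightly more than $c$. Exactly one holomorphic sphere in the class of $S^2$ passes through the centre of the embedded ellipsoid. It has too little area to be tangent there to the $z_2$-axis of the ellipsoid. So its tangent vector has a nonzero $z_1$-component, and this component is $\rho$.

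The scheme is that of Gromov's proof of nonsqueezing [G]. The use of the contractible space of almost complex structures to study spaces of symplectic maps also goes back to [G]. The area estimate is Lelong's inequality, applied through the well-known description of $E(s,2s)$ as a branched double cover of a ball. Tangency conditions at a point have been used for other embedding problems, notably in [CMo] and [MSi].

## 2. Gromov's spheres

Let $M=S^2\times T^2$ carry a product symplectic form, also written $\omega$, and let $A=[S^2\times\mathrm{pt}]$. Let $\mathcal J$ be the space of $\omega$-compatible almost complex structures on $M$, with the $C^\infty$ topology. It is metrizable and contractible.

**Lemma 3** (Gromov [G]). *For each $(J,p)\in\mathcal J\times M$, exactly one unparametrized $J$-holomorphic sphere $C(J,p)$ of class $A$ passes through $p$. It is embedded, and its tangent plane at $p$ depends continuously on $(J,p)$.*

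This lemma is classical. For completeness we derive it from three textbook facts about holomorphic spheres in a closed symplectic four-manifold.

* **Compactness** [MS, Chapters 4 and 5]. Let $J_n\to J$, and let $u_n$ be $J_n$-holomorphic spheres in a fixed class that has the least positive area among spherical classes. After reparametrization, a subsequence converges in $C^\infty$ to a $J$-holomorphic sphere.
* **Positivity of intersections and adjunction** [MS, §2.6]. Two simple $J$-holomorphic spheres with different images and intersection number $0$ are disjoint. A simple $J$-holomorphic sphere in a class $A$ with $c_1(A)=A\cdot A+2$ is embedded.
* **Automatic regularity** [MS, §3.3]. An embedded $J$-holomorphic sphere of self-intersection $0$ is regular. Thus it persists under small changes of $J$, and the moduli space of unparametrized $J$-holomorphic spheres is a two-manifold near it.

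**Proof of Lemma 3.** The class $A$ generates $\pi_2(M)\cong\mathbb Z$. So it has least positive area, and all holomorphic spheres of class $A$ are simple. Since $A\cdot A=0$ and $c_1(A)=2$, for each $J$ these spheres are embedded and pairwise disjoint.

The set of $J$ admitting such a sphere contains the product structures. It is closed by compactness and open by regularity, so it is all of $\mathcal J$. For fixed $J$, the pairs consisting of a sphere and a point on it therefore form a nonempty closed four-manifold. This manifold maps continuously and injectively to $M$. By invariance of domain it maps onto $M$.

Finally, let $(J_n,p_n)\to(J,p)$. By compactness, every subsequence has a further subsequence along which parametrizations $u_n$ of $C(J_n,p_n)$ converge in $C^\infty$ to some $u$, and the points $u_n^{-1}(p_n)$ converge. Then $u$ passes through $p$, so it is an embedding with image $C(J,p)$. Hence the tangent planes converge. ∎

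## 3. The area of a curve tangent to the long axis

**Lemma 4.** *Let $0<2s<\min(2a,b)$. There are a $G$-invariant $\omega$-compatible complex structure $J_0$ on $\mathbb C^2$, and an open set $V\ni0$ with $\overline V\subset\operatorname{int}E(a,b)$, with the following property. If $\Sigma\subset V$ is a properly embedded $J_0$-holomorphic curve through $0$, and $T_0\Sigma$ contains a nonzero vector of the $z_2$-axis, then*
$$\int_\Sigma\omega\ge2s.$$

**Proof.** For $\varepsilon>0$ define
$$F(z)=(z_1,\ z_2^2),\qquad\Psi(z)=\Big(z_1,\ z_2\sqrt{\varepsilon+2|z_2|^2}\Big).$$
The map $\Psi$ is a $G$-equivariant diffeomorphism of $\mathbb C^2$. In polar coordinates one finds
$$\Psi^*\omega=dx_1\wedge dy_1+(\varepsilon+4|z_2|^2)\,dx_2\wedge dy_2=F^*\omega+\varepsilon\,dx_2\wedge dy_2.\tag{2}$$
This is a Kähler form for the standard complex structure $i$. So $J_0=\Psi_*i$ is $\omega$-compatible and $G$-invariant.

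Let $B=\{w\in\mathbb C^2:\pi|w|^2<s\}$ and $V=\Psi(F^{-1}(B))$. If $z'=\Psi(z)$ lies in $\overline V$, then $\pi(|z_1|^2+|z_2|^4)\le s$, and so
$$2\pi|z_1'|^2+\pi|z_2'|^2=2\pi\big(|z_1|^2+|z_2|^4\big)+\varepsilon\pi|z_2|^2\le2s+\varepsilon\sqrt{\pi s}.$$
Fix $\varepsilon$ so small that the right side is less than $\min(2a,b)$. Then $\overline V\subset\operatorname{int}E(a,b)$.

Given $\Sigma$ as in the statement, consider the proper holomorphic map
$$h=F\circ\Psi^{-1}:\Sigma\to B.$$
Since $dx_2\wedge dy_2$ is nonnegative on complex curves, (2) gives $\omega|_\Sigma\ge h^*\omega\ge0$. The only zero of $h$ is the origin. The map $d\Psi(0)$ preserves the $z_2$-axis and $dF(0)$ kills it, so $dh(0)=0$. Thus, in a local holomorphic coordinate $\zeta$ on $\Sigma$ centred at the origin,
$$h(\zeta)=\zeta^mk(\zeta),\qquad k(0)\ne0,\quad m\ge2.$$

We finish with the usual proof of Lelong's inequality. On $\mathbb C^2\setminus\{0\}$ let $\alpha=\lambda/(\pi|w|^2)$. Then $d\alpha=\frac{i}{2\pi}\partial\bar\partial\log|w|^2$ is the pullback of the Fubini–Study form of $\mathbb{CP}^1$, so $h^*d\alpha\ge0$. Near the origin,
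$$h^*\alpha=\tfrac{m}{2\pi}\,d\arg\zeta+k^*\alpha.$$

Let $t\in(0,s)$ be a regular value of $\pi|h|^2$. The surface $\Sigma_t=\{\pi|h|^2\le t\}$ is compact. Apply Stokes' theorem to $h^*\alpha$ on $\Sigma_t$ minus a shrinking disc about the origin. This gives $\int_{\partial\Sigma_t}h^*\alpha\ge m$. Therefore
$$\int_\Sigma\omega\ \ge\ \int_{\Sigma_t}h^*\omega=\int_{\partial\Sigma_t}h^*\lambda=t\int_{\partial\Sigma_t}h^*\alpha\ \ge\ 2t.$$
Now let $t\to s$ through regular values. ∎

## 4. Proof of Theorem 2

Choose $\kappa$ and $s$ with $c<\kappa<2s<\min(2a,b)$, and take $J_0$ and $V$ from Lemma 4. For large $L$, the domain $Y$ lies in the contractible set
$$Q=\{\pi|z_1|^2<\kappa\}\times(-L,L)^2.$$
Identify $Q$ symplectically with an open subset of $M=S^2\times T^2$, where $S^2$ has area $\kappa$ and $T^2=\mathbb R^2/2L\mathbb Z^2$.

**Step 1: an almost complex structure for each embedding.** We construct a continuous map $\operatorname{Emb}(X,Y)\to\mathcal J$, $\varphi\mapsto J_\varphi$, such that
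$$J_\varphi=\varphi_*J_0\ \text{ on }\varphi(V),\qquad J_{\varphi\circ\tau}=J_\varphi\ \text{ for }\tau\in G.\tag{3}$$

Recall that a Riemannian metric $g$ determines a compatible almost complex structure $J(g)=P(-P^2)^{-1/2}$, where $P$ is defined by $\omega=g(P\cdot,\cdot)$. At any point where $g=\omega(\cdot,J\cdot)$ for a compatible $J$, we have $J(g)=J$.

Fix a metric $g_M$ on $M$, and let $g_0=\omega(\cdot,J_0\cdot)$. Fix a smooth $G$-invariant function $\chi:\mathbb C^2\to[0,1]$ that equals $1$ on $V$ and has compact support in $\operatorname{int}E(a,b)$. Set
$$J_\varphi=J\big(\varphi_*(\chi g_0)+(1-\varphi_*\chi)\,g_M\big),$$
where the push-forwards are extended by zero. This depends continuously on $\varphi$. It satisfies (3), because $\chi=1$ on $V$ and both $\chi$ and $g_0$ are $G$-invariant.

**Step 2: definition of $\rho$.** By Lemma 3, the planes $T_pC(J,p)$ form a vector bundle over $\mathcal J\times Q$. The base is metrizable and contractible, so the bundle is trivial. Choose a continuous nowhere-zero section $v(J,p)$, and define
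$$\rho(\varphi)=\text{the }z_1\text{-coordinate of }\ d\varphi(0)^{-1}\,v\big(J_\varphi,\varphi(0)\big)\in\mathbb C^2.$$
This is continuous in $\varphi$. Replacing $\varphi$ by $\varphi\circ\tau$ changes neither $J_\varphi$ nor $\varphi(0)$, and it replaces $d\varphi(0)^{-1}$ by $\tau^{-1}d\varphi(0)^{-1}$. This proves (1).

**Step 3: $\rho$ does not vanish.** Let $C=C(J_\varphi,\varphi(0))$. By (3), $\Sigma=V\cap\varphi^{-1}(C)$ is a properly embedded $J_0$-holomorphic curve in $V$ through $0$. If $\rho(\varphi)=0$, then the nonzero vector $d\varphi(0)^{-1}v(J_\varphi,\varphi(0))\in T_0\Sigma$ lies in the $z_2$-axis. Since $\omega$ is positive on $C$, Lemma 4 then gives
$$\kappa=\int_C\omega\ \ge\ \int_\Sigma\omega\ \ge\ 2s.$$
This contradicts $\kappa<2s$. ∎

This completes the proofs of Theorems 1 and 2.

## 5. Two complements

Neither statement in this section is used above.

**Corollary 5.** *Under the hypotheses of Theorem 2, and so under those of Theorem 1, the torus $\{\tau|_X:\tau\in G\}$ is a retract of $\operatorname{Emb}(X,Y)$. In particular, its inclusion is split injective on $\pi_1$ and on homology with any coefficients, and the loop $\Phi_t|_X$ has infinite order.*

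**Proof.** Divide $\rho$ by its modulus and by a constant, so that $|\rho|=1$ and $\rho$ equals $1$ at the inclusion map. Let $\delta(\varphi)$ be the complex determinant of the unitary factor in the polar decomposition of $d\varphi(0)\in\operatorname{Sp}(4,\mathbb R)$. Then $\rho(\tau|_X)=\tau_1^{-1}$ and $\delta(\tau|_X)=\tau_1\tau_2$. So the continuous map
$$\operatorname{Emb}(X,Y)\to G,\qquad\varphi\mapsto\big(\rho(\varphi)^{-1},\ \rho(\varphi)\delta(\varphi)\big)$$
sends $\tau|_X$ to $\tau$. ∎

In dimension four, this confirms the two expectations of [CMu] mentioned in the introduction and removes the assumption $d<2a$.

**Remark 6** (the constant $2a$ cannot be increased). Suppose that $2a<c<b<d$ and $b\le4a$. McDuff [Mc] proved that $E(a,4a)$ embeds symplectically in $\operatorname{int}E(c,c)$ when $c>2a$. She also proved that the space of symplectic embeddings of a closed four-dimensional ellipsoid into an open one is path connected.

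So the inclusion $E(a,b)\subset E(c,d)$ is isotopic to an embedding $\psi$ with image in the ball $E(c,c)$. Since $\Phi_t$ preserves $E(c,d)$, the loop $\Phi_t|_{E(a,b)}$ is freely homotopic to $\Phi_t\circ\psi$ in $\operatorname{Emb}(E(a,b),E(c,d))$. The latter loop is contractible, because $\Phi_t$ contracts in $U(2)$, which preserves the ball. This answers [Mu, Open question 1.5] when $b\le4a$. We make no claim about that question for $b>4a$.
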